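\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BN}{\mathbb N}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Thu}{Thu}

\begin{document}

\title[]{Counting curves in the punctured torus by a maximum principle}
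\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson and Souto proved that, in a hyperbolic once-punctured torus, the number of multicurves of a given type and of length at most $L$ grows like a constant times $L^2$. We give a short elementary proof. It rests on the positivity of traces and on a maximum principle for the Euclidean algorithm, and it needs no currents, train-tracks or ergodic theory.
\end{abstract}

\maketitle

\section{}

Let $\Sigma$ be a once-punctured torus with a complete hyperbolic metric of finite area. A {\em curve} is a free homotopy class of unoriented loops which can be pushed neither to a point nor into the cusp. A {\em multicurve} is a finite non-empty collection of curves, with repetitions and arbitrary intersections allowed. Its length $\ell_\Sigma$ is the sum of the lengths of the corresponding closed geodesics. The multicurves of {\em type} $\gamma_0$ are those in the orbit $\CS_{\gamma_0}=\Map(\Sigma)\cdot\gamma_0$ of the mapping class group $\Map(\Sigma)\simeq\SL_2\BZ$.

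The purpose of this note is to give a simple proof of the main theorem of \cite{ES}:

\begin{sat}[Erlandsson--Souto]\label{main}
For every multicurve $\gamma_0$ there is a constant $C_{\gamma_0}>0$, independent of the hyperbolic metric on $\Sigma$, such that
$$\lim_{L\to\infty}\frac{\vert\{\gamma\in\CS_{\gamma_0}\mid\ell_\Sigma(\gamma)\le L\}\vert}{L^2}=C_{\gamma_0}\cdot\mu_{\Thu}(\{\lambda\in\ML(\Sigma)\mid\ell_\Sigma(\lambda)\le 1\}).$$
Here $\ML(\Sigma)$ is the space of measured laminations and $\mu_{\Thu}$ is the Thurston measure.
\end{sat}

McShane and Rivin \cite{MR1,MR2} settled the case of simple curves by showing that their lengths are the values of a norm $\Vert\cdot\Vert$ on $H_1(\Sigma,\BR)=\BR^2$. Mirzakhani obtained the analogue of Theorem \ref{main} for all surfaces, first for simple multicurves \cite{Mir1} and later, working in Teichm\"uller space, for arbitrary ones \cite{Mir2}. The proof in \cite{ES} uses immersed train-tracks and Masur's ergodicity theorem \cite{Masur} to show that certain counting measures on the space of currents accumulate only to multiples of $\mu_{\Thu}$, and then uses a theorem of Maucourant \cite{Mau} to show that they converge. The later proofs in \cite{book,note} apply to general surfaces and retain the first of these two steps.

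\begin{bem}
Baroni, Fisac and Liu \cite{BFL} have recently found an exact formula for the number of curves in $\Sigma$ of given type and given {\em word length}, confirming a conjecture of Chas \cite{Chas}. Theirs is the closest argument to the one below, and we compare the two at the end of this introduction.
\end{bem}

The proof has two steps. We write elements of $\SL_2\BZ$ as pairs $(u,v)$ of column vectors, and consider the set of {\em acute bases}
$$\CA=\{(u,v)\in\SL_2\BZ\mid u\cdot v\ge 0\},$$
where the dot is the Euclidean scalar product. The first step is to cut the mapping class group into finitely many translates of $\CA$, on each of which the length of the image of $\gamma_0$ is, up to bounded error, the norm of a lattice vector:

\begin{named}{Proposition \ref{linear}}
For every multicurve $\gamma_0$ there are a finite set $\CF\subset\SL_2\BZ$ and integers $p_\sigma,q_\sigma\ge 0$ $(\sigma\in\CF)$, independent of the metric, such that all but finitely many elements of $\SL_2\BZ$ lie in exactly one of the sets $\CA\sigma$, and
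$$\ell_\Sigma(\phi\sigma\gamma_0)=\Vert p_\sigma u+q_\sigma v\Vert+O(1)$$
for all $\sigma\in\CF$ and $\phi=(u,v)\in\CA$.
\end{named}

The reason is that the trace of any curve is a Laurent polynomial with positive coefficients in the traces of three simple curves, and so is comparable to a single monomial. The second step is to count the lattice vectors which appear:

\begin{sat}\label{count}
Let $\Vert\cdot\Vert$ be any norm on $\BR^2$ and set $c=\frac 6{\pi^2}\vol(\{\Vert\cdot\Vert\le 1\})$. For all real $p,q>0$ we have
$$\lim_{L\to\infty}\frac{\vert\{(u,v)\in\CA\mid\Vert pu+qv\Vert\le L\}\vert}{L^2}=\frac c{pq}.$$
\end{sat}

For integral $p,q$ this is a form of the density formula for $\SL_2\BN$-orbits which is deduced in \cite{ES} from Maucourant's theorem. It is also closely related to the equidistribution of the minimal solutions of $ax-by=1$ \cite{DS}. Our main observation is that it can be proved with no equidistribution result at all. A crude count shows that the relative error in the formula is small when $p/q$ is very large or very small. The Euclidean algorithm shows that the relative error at $(p,q)$ is at most an average of those at $(p+q,q)$ and $(p,p+q)$. By a maximum principle, it vanishes everywhere.

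\begin{bem}
Several ingredients are borrowed. The positive semigroup $\SL_2\BN$ plays a central role in \cite{ES}. The decomposition of $\SL_2\BZ$ in Lemma \ref{split} appears, in other terms, in \cite{BFL}. There one also finds the word length counterpart of Proposition \ref{linear}, proved by rewriting words, and a sum like the one in \eqref{const1}. For word length the remaining count is a count of primitive points on lines, and Theorem \ref{count} takes its place for hyperbolic length. That trace identities make lengths asymptotically piecewise linear is a theme of \cite{Mir2}, and comparing logarithms of traces with the Euclidean algorithm is the method of Zagier \cite{Zagier}. Lemma \ref{positive} is the well-known positivity of traces in shear coordinates \cite{Fock}; see also \cite{Gue}. What we believe to be new is the proof of Theorem \ref{count}, and the direct route from positivity to Theorem \ref{main}. We treat only the torus, and do not reprove the other results of \cite{ES}.
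\end{bem}

In section \ref{sec-lengths} we recall the classical facts we use and prove Proposition \ref{linear}. In section \ref{sec-count} we derive Theorem \ref{main} and prove Theorem \ref{count}.

\section{}\label{sec-lengths}

This section contains the geometric half of the argument. All error terms $O(1)$ may depend on the metric, the multicurve and the numbers $p,q$, but never on $\phi=(u,v)$ or on $L$.

\subsection{The punctured torus}
Fix {\em standard generators} $a,b$ of $\pi_1(\Sigma)$, that is, simple loops crossing once. Then $ab$ is also homotopic to a simple loop, and $aba^{-1}b^{-1}$ goes around the cusp. The classes of $a$ and $b$ identify $H_1(\Sigma,\BZ)$ with $\BZ^2$, and the action on homology identifies $\Map(\Sigma)$ with $\SL_2\BZ$ \cite{FM}. We will use the matrices
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad V=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$
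for which $(u,v)U=(u,u+v)$, $(u,v)V=(u+v,v)$ and $(u,v)S=(v,-u)$. Recall also that only finitely many multicurves have length below any given bound.

\begin{fact}[McShane--Rivin \cite{MR1,MR2}]\label{fact-norm}
Each primitive $u\in\BZ^2$ is represented by a unique oriented simple closed geodesic, and there is a norm on $\BR^2$ such that $\Vert u\Vert$ is the length of this geodesic for every such $u$.
\end{fact}

Under the usual identification $\ML(\Sigma)=\BR^2/\pm1$, the length function is this norm, the simple multicurves are the non-zero integral points, and $\mu_{\Thu}$ is Lebesgue measure. For this norm the constant in Theorem \ref{count} is therefore
\begin{equation}\label{eq-c}
c=\frac{12}{\pi^2}\,\mu_{\Thu}(\{\lambda\in\ML(\Sigma)\mid\ell_\Sigma(\lambda)\le 1\}).
\end{equation}

\begin{fact}[Fricke, see \cite{Goldman}]\label{fact-fricke}
For $A,B\in\SL_2\BR$, the trace of a word $w(A,B)$ is determined by $w$ and by $x_1=\tr A$, $x_2=\tr B$, $x_3=\tr AB$. If $A,B$ are lifts of the holonomies of standard generators of $\pi_1(\Sigma)$, then
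\begin{equation}\label{markoff}
x_1^2+x_2^2+x_3^2=x_1x_2x_3.
\end{equation}
\end{fact}

\begin{fact}\label{fact-infinite}
The orbit of every multicurve is infinite.
\end{fact}
\begin{proof}
It suffices to consider one curve, given by a cyclically reduced word $w$. The mapping class $U^k$ acts by $a\mapsto a$, $b\mapsto ba^k$. Between consecutive letters $b^{\pm1}$ of the cyclic word $w$, it changes the exponent of $a$ by $\pm k$ if these letters are equal, and leaves it alone if they are mutually inverse. In particular no $b^{\pm1}$ cancels. So if the orbit is finite, then $b$ and $b^{-1}$ alternate around $w$. Using $V$, the same holds for $a$ and $a^{-1}$. Then $w$ is conjugate to a power of $aba^{-1}b^{-1}$, which is excluded.
\end{proof}

\subsection{Acute bases}
Let $\CO$ be the set of $(u,v)\in\SL_2\BZ$ with $u\cdot v=0$. It consists of the four powers of $S$.

\begin{lem}\label{split}
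We have $\SL_2\BZ=\CA\cup\CA S$, $\ \CA\cap\CA S=\CO$, and
$$\CA=\CO\sqcup\CA U\sqcup\CA V.$$
\end{lem}
\begin{proof}
The sets $\CA S$, $\CA U$ and $\CA V$ are defined by the inequalities $u\cdot v\le0$, $u\cdot v\ge\vert u\vert^2$ and $u\cdot v\ge\vert v\vert^2$ respectively. Since $\vert u\vert^2\vert v\vert^2=(u\cdot v)^2+1$, the last two cannot both hold. If $(u,v)\in\CA$ satisfies neither of them, then $(u\cdot v)^2+1\ge(u\cdot v+1)^2$, so $u\cdot v=0$.
\end{proof}

The two vectors of an acute basis lie near a common ray, and this makes every norm almost additive on them:

\begin{lem}\label{additive}
Let $\Vert\cdot\Vert$ be a norm on $\BR^2$ and $K$ its maximum on the Euclidean unit disk. For every primitive $u$ there is $t\in[0,1)$ such that the vectors $v$ with $(u,v)\in\CA$ can be listed as $v_0,v_1,\dots$ with
\begin{equation}\label{eq-ray}
\big\vert\,\Vert pu+qv_k\Vert-(p+(t+k)q)\Vert u\Vert\,\big\vert\le Kq
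\end{equation}
for all $p,q\ge0$. In particular, for $(u,v)\in\CA$,
\begin{equation}\label{eq-add}
\Vert pu+qv\Vert=p\Vert u\Vert+q\Vert v\Vert+O(1).
\end{equation}
\end{lem}
\begin{proof}
The integral solutions of $\det(u,v)=1$ are $(t+k)u+Su/\vert u\vert^2$ with $k\in\BZ$, for a suitable $t\in[0,1)$. The acute ones are those with $k\ge0$. Since $Su/\vert u\vert^2$ lies in the unit disk, \eqref{eq-ray} follows from the triangle inequality. Comparing it with its special case $(p,q)=(0,1)$ gives \eqref{eq-add}, with error at most $2Kq$.
\end{proof}

\subsection{Traces and lengths}

\begin{lem}\label{positive}
For every word $w$ there is a non-zero Laurent polynomial $P_w$ with non-negative coefficients such that
$$\vert\tr w(A,B)\vert=P_w(x_1,x_2,x_3)$$
whenever the traces $x_1,x_2,x_3$ of $A,B,AB\in\SL_2\BR$ are positive and satisfy \eqref{markoff}.
\end{lem}
\begin{proof}
By Fact \ref{fact-fricke} we may replace $(A,B)$ by any pair with the same three traces. With indices modulo $3$, set $t_i=x_{i+2}/x_{i+1}$ and
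$$Q=\begin{pmatrix}0&1\\-1&-1\end{pmatrix},\qquad J_i=\begin{pmatrix}0&-t_i\\1/t_i&0\end{pmatrix},\qquad R_i=Q^iJ_iQ^{-i}.$$
Then $Q^3=\Id$, $R_i^2=-\Id$, and
\begin{equation}\label{turns}
J_iQ=\begin{pmatrix}t_i&t_i\\0&1/t_i\end{pmatrix},\qquad J_iQ^{-1}=-\begin{pmatrix}t_i&0\\1/t_i&1/t_i\end{pmatrix}.
\end{equation}
From $\tr(R_iR_{i+1})=\tr(J_iQ\,J_{i+1}Q^{-1})$ and \eqref{markoff} we get
$$-\tr(R_iR_{i+1})=t_it_{i+1}+\frac{t_i}{t_{i+1}}+\frac1{t_it_{i+1}}=\frac{x_1^2+x_2^2+x_3^2}{x_ix_{i+1}}=x_{i+2}.$$
We may thus take $A=-R_2R_3$ and $B=-R_3R_1$, so that $AB=-R_2R_1$.

Up to sign, $w(A,B)$ is now a product of an even number of the $R_i$. Cancel equal neighbours, reading cyclically. If nothing remains, take $P_w=2$. Otherwise we are left with $R_{i_1}\cdots R_{i_n}$, where the indices depend only on $w$ and where $i_{k+1}\ne i_k$ for all $k$, with $i_{n+1}=i_1$. This product is conjugate to
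$$(J_{i_1}Q^{i_2-i_1})(J_{i_2}Q^{i_3-i_2})\cdots(J_{i_n}Q^{i_1-i_n}),$$
and every factor is one of the matrices \eqref{turns}. Up to an overall sign, the entries of each factor are Laurent monomials with coefficient $1$ or $0$, and the diagonal ones are non-zero. The claim follows.
\end{proof}

From now until the end of section \ref{subsec-main}, $\Vert\cdot\Vert$ is the norm of Fact \ref{fact-norm}.

\begin{prop}\label{linear}
For every multicurve $\gamma_0$ there are a finite set $\CF\subset\SL_2\BZ$ and integers $p_\sigma,q_\sigma\ge 0$ $(\sigma\in\CF)$, independent of the metric, such that all but finitely many elements of $\SL_2\BZ$ lie in exactly one of the sets $\CA\sigma$, and
$$\ell_\Sigma(\phi\sigma\gamma_0)=\Vert p_\sigma u+q_\sigma v\Vert+O(1)$$
for all $\sigma\in\CF$ and $\phi=(u,v)\in\CA$.
\end{prop}
\begin{proof}
Let $W_n$ be the set of products of $n$ factors, each equal to $U$ or $V$, and let $\CF=W_n\cup W_nS$. Iterating Lemma \ref{split}, we see that the first assertion holds for every $n$. It remains to prove, for $\gamma=\gamma_0$ and for $\gamma=S\gamma_0$, that $\ell_\Sigma(\phi\sigma\gamma)$ has the required form for all $\sigma\in W_n$ once $n$ is large.

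Represent the components of $\gamma$ by words $w$ in $a,b$, and let $P$ be the product of the polynomials $P_w$. Given $\phi=(u,v)\in\CA$, let $A,B$ be the lifts with positive trace of the holonomies of the standard generators $\phi(a),\phi(b)$. By \eqref{markoff}, $x_3$ is positive too. A closed geodesic of length $\ell$ has trace $\pm2\cosh(\ell/2)$, so $2\log\vert\tr\vert=\ell+O(1)$. Lemma \ref{positive} therefore gives
$$\ell_\Sigma(\phi\gamma)=2\log P(x_1,x_2,x_3)+O(1).$$
The curves $\phi(a),\phi(b),\phi(ab)$ are simple, with homology classes $u,v,u+v$. Hence, by \eqref{eq-add},
$$2\log(x_1,x_2,x_3)=(\Vert u\Vert,\ \Vert v\Vert,\ \Vert u\Vert+\Vert v\Vert)+O(1).$$
Having positive coefficients, $P$ is within a bounded factor of its largest monomial. Let $\Lambda(\phi)$ be the row vector $(\Vert u\Vert,\Vert v\Vert)$, and let $M\subset\BZ^2$ be the finite set of column vectors $\binom{i+k}{j+k}$ such that $x_1^ix_2^jx_3^k$ occurs in $P$. We have shown that
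$$\ell_\Sigma(\phi\gamma)=\max_{m\in M}\Lambda(\phi)m+O(1)\qquad\text{for all }\phi\in\CA.$$
As lengths are positive, this remains true if we add $0$ to $M$, and we do so. For $\sigma\in W_n$ and $\phi\in\CA$ we have $\phi\sigma\in\CA$, and $\Lambda(\phi\sigma)=\Lambda(\phi)\sigma+O(1)$ by \eqref{eq-add}. Thus
\begin{equation}\label{eq-max}
\ell_\Sigma(\phi\sigma\gamma)=\max_{m\in\sigma M}\Lambda(\phi)m+O(1).
\end{equation}

Call $d\in\BZ^2$ {\em mixed} if one entry is positive and the other negative. If $Ud$ or $Vd$ is mixed, then $d$ is mixed too, and has strictly larger $\ell^1$-norm. So for $n$ large no difference of two elements of $\sigma M$ is mixed, whatever $\sigma\in W_n$ is. In other words, $\sigma M$ is totally ordered by coordinatewise comparison. Let $\binom pq$ be its largest element; we have $p,q\ge0$ because $0\in\sigma M$. The maximum in \eqref{eq-max} is then $p\Vert u\Vert+q\Vert v\Vert$, which is $\Vert pu+qv\Vert+O(1)$ by \eqref{eq-add}. Finally, $M$, $n$, $p$ and $q$ were chosen without reference to the metric.
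\end{proof}

\section{}\label{sec-count}

We now turn to counting. For a norm on $\BR^2$, let $s(r)$ be the number of primitive vectors in $\BZ^2$ of norm at most $r$. Primitive vectors have density $6/\pi^2$, so with $c$ as in Theorem \ref{count} we have
\begin{equation}\label{primitive}
s(r)\sim c\,r^2\quad\text{as }r\to\infty.
\end{equation}
Since $s$ vanishes near $0$, the ratio $s(r)/r^2$ is moreover bounded on $(0,\infty)$.

\subsection{Proof of Theorem \ref{main}}\label{subsec-main}
We take Theorem \ref{count} for granted until the next subsection. Let $\CF$, $p_\sigma$ and $q_\sigma$ be as in Proposition \ref{linear}. There are two cases.

\medskip
\noindent{\bf Case 1: all $p_\sigma$ and $q_\sigma$ are positive.} Changing $L$ by a bounded amount does not affect the limit in Theorem \ref{count}. Adding up over the sets $\CA\sigma$ we obtain
$$\vert\{\phi\in\SL_2\BZ\mid\ell_\Sigma(\phi\gamma_0)\le L\}\vert\sim cL^2\sum_{\sigma\in\CF}\frac1{p_\sigma q_\sigma}.$$
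The left side is finite, so the stabilizer $H$ of $\gamma_0$ is finite, and each multicurve is counted $\vert H\vert$ times. By \eqref{eq-c}, the theorem holds with
\begin{equation}\label{const1}
C_{\gamma_0}=\frac{12}{\pi^2\vert H\vert}\sum_{\sigma\in\CF}\frac1{p_\sigma q_\sigma}.
\end{equation}

\noindent{\bf Case 2: $p_\sigma q_\sigma=0$ for some $\sigma$.} Suppose that $q_\sigma=0$; if instead $p_\sigma=0$, exchange the roles of the two columns, and of $U$ and $V$. With $\gamma=\sigma\gamma_0$ and $p=p_\sigma$ we have
\begin{equation}\label{eq-twist}
\ell_\Sigma(\phi\gamma)=p\Vert u\Vert+O(1)
\end{equation}
for all $\phi=(u,v)\in\CA$. The matrices $U,U^2,\dots$ lie in $\CA$ and share their first column. The multicurves $U\gamma,U^2\gamma,\dots$ thus have bounded length, and two of them must agree. Let $k\ge1$ be minimal with $U^k\gamma=\gamma$.

Every coset $\phi\langle U^k\rangle$ meets $\CA$, and both $u$ and $\phi\gamma$ are constant on it. Hence \eqref{eq-twist} holds on all of $\SL_2\BZ$, and $p>0$ by Fact \ref{fact-infinite}. Each primitive vector is the first column of exactly $k$ cosets, so by \eqref{primitive} the number of cosets with $\ell_\Sigma(\phi\gamma)\le L$ is asymptotic to $kcL^2/p^2$. This number is finite, so $\langle U^k\rangle$ has finite index $N$ in the stabilizer of $\gamma$, and each multicurve in $\CS_\gamma=\CS_{\gamma_0}$ is counted $N$ times. The theorem holds with
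$$C_{\gamma_0}=\frac{12\,k}{\pi^2Np^2}.$$

In both cases the constant is positive and does not involve the metric.\qed

\begin{bem}
For a simple curve we have $k=p=1$ and $N=2$, which gives the expected value $6/\pi^2$. If one also allows orientation reversing mapping classes, then an orbit is the union of one or two of the sets $\CS_{\gamma_0}$, and the theorem remains true.
\end{bem}

\subsection{The maximum principle}
We are left with the proof of:

\begin{named}{Theorem \ref{count}}
Let $\Vert\cdot\Vert$ be any norm on $\BR^2$ and set $c=\frac 6{\pi^2}\vol(\{\Vert\cdot\Vert\le 1\})$. For all real $p,q>0$ we have
$$\lim_{L\to\infty}\frac{\vert\{(u,v)\in\CA\mid\Vert pu+qv\Vert\le L\}\vert}{L^2}=\frac c{pq}.$$
\end{named}

\begin{proof}
Denote the numerator by $N_{p,q}(L)$. We have to show that the relative error
$$h(p,q)=\limsup_{L\to\infty}\left\vert\frac{pq}{cL^2}\,N_{p,q}(L)-1\right\vert$$
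vanishes identically.

\medskip
\noindent{\bf Claim 1.} $h(p,q)\le\min\{q/p,\ p/q\}$.

\smallskip
For each $k$, count the vectors $u$ with $\Vert pu+qv_k\Vert\le L$. By \eqref{eq-ray}, and since $0\le t<1$, we get for $L>Kq$ that
$$\sum_{k\ge1}s\left(\frac{L-Kq}{p+kq}\right)\le N_{p,q}(L)\le\sum_{k\ge0}s\left(\frac{L+Kq}{p+kq}\right).$$
Divide by $cL^2$. By \eqref{primitive} and dominated convergence, the two bounds tend to $\sum_{k\ge1}(p+kq)^{-2}$ and $\sum_{k\ge0}(p+kq)^{-2}$. These sums differ by $1/p^2$, and between them lies
$$\int_0^\infty\frac{dx}{(p+xq)^2}=\frac1{pq}.$$
Hence $h(p,q)\le q/p$. Lemma \ref{additive} holds equally with the roles of $u$ and $v$ exchanged, and this gives $h(p,q)\le p/q$.

\medskip
\noindent{\bf Claim 2.} $h(p,q)\le\frac p{p+q}\,h(p+q,q)+\frac q{p+q}\,h(p,p+q)$.

\smallskip
Replacing $(u,v)$ by $(u,v)U$ turns $pu+qv$ into $(p+q)u+qv$, and replacing it by $(u,v)V$ turns it into $pu+(p+q)v$. The decomposition $\CA=\CO\sqcup\CA U\sqcup\CA V$ therefore yields
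$$N_{p,q}(L)=N_{p+q,q}(L)+N_{p,p+q}(L)+O(1).$$
The expected main terms obey the same relation,
$$\frac1{pq}=\frac1{(p+q)q}+\frac1{p(p+q)},$$
and the claim follows from the triangle inequality.

\medskip
By Claim 1, $\eta=\sup h$ is finite. The function $d=\eta-h$ is non-negative and has infimum $0$. If $p\ge q$, then Claim 2 gives $d(p,q)\ge\frac12d(p+q,q)$. Iterating $n$ times and then using Claim 1, we obtain
$$d(p,q)\ge2^{-n}d(p+nq,q)\ge2^{-n}\left(\eta-\frac1n\right).$$
If $p\le q$, the same lower bound follows by passing to $(p,q+np)$ instead. Taking the infimum over $(p,q)$ we conclude that $\eta\le1/n$ for every $n\ge1$. Hence $h=0$.
\end{proof}

\end{document}
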